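# Contact $C^0$-rigidity directly from non-squeezing

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Zhang recently proved three forms of $C^0$-rigidity for the contact Poisson bracket, using three arguments based on the contact Hofer norm. We deduce all three, at full strength, from one short lemma. If rigidity failed, a composition of explicit shears would squeeze a symplectic ball into a thinner cylinder. An independent appendix shortens the proofs of Zhang's two lower bounds for open covers and improves their constants.

## 1. Introduction

Let $(Y,\ker\alpha)$ be a closed contact manifold with Reeb field $R$. The contact vector field of a function $h$ is defined by $\alpha(X_h)=h$ and $\iota_{X_h}d\alpha=(Rh)\alpha-dh$. The contact Poisson bracket is
$$\{f,g\}_\alpha=X_fg-g\,Rf .$$
All functions are smooth, and $\|\cdot\|$ is the uniform norm. We reprove the main rigidity theorem of [Z], stated there as Theorems A, B and C.

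**Theorem 1 (Zhang).** *Let $f_j\to f$ and $g_j\to g$ uniformly on $Y$.*

**(A)** *If $\{f_j,g_j\}_\alpha=0$ for all $j$, then $\{f,g\}_\alpha=0$.*

**(B)** *If $f^2+g^2>0$ and $\|\{f_j,g_j\}_\alpha\|\to0$, then $\{f,g\}_\alpha=0$.*

**(C)** *If $\max\{\|f_j-f\|,\|g_j-g\|\}\cdot\|Rg_j\|\to0$, then $\|\{f,g\}_\alpha\|\le\liminf_j\|\{f_j,g_j\}_\alpha\|$.*

### Previous work

On a closed symplectic manifold, the inequality in (C) holds with no extra hypothesis. After work of Cardin–Viterbo [CV] and Zapolsky [Za], this was proved by Entov–Polterovich [EP] using Hofer geodesics, and by Buhovsky [B] using the energy–capacity inequality. The unconditional contact statement is false [Z, Example 1.1].

The only proof of Theorem 1 that I know is Zhang's. It treats the three parts separately.

- Part (A) uses the non-degeneracy of Shelukhin's contact Hofer norm [S], with estimates for conjugation.
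- Part (B) uses a polar identity for the bracket, a semicontinuity theorem for $\|X_fg\|$, and Shelukhin's contact energy–capacity inequality.
- Part (C) uses a quadratic lower bound for the displacement energy of small balls, an auxiliary combination of $f$ and $g$, and a displacement argument on shrinking balls.

Shelukhin derives his results from the energy–capacity inequality of Lalonde–McDuff [LM]. They in turn derive that inequality from the following theorem.

**Non-squeezing theorem** (Gromov [G] for $M=\mathbb R^{2m}$; Lalonde–McDuff [LM, Theorem 1.4] in general). *Let $(M^{2m},\omega)$ be any symplectic manifold, compact or not. If the standard ball of radius $\delta$ in $\mathbb R^{2m+2}$ embeds symplectically in $\big(M\times\{x^2+y^2\le\delta'^2\},\ \omega+dx\wedge dy\big)$, then $\delta\le\delta'$.*

### What is new

We pass directly from non-squeezing to Theorem 1. Apart from Darboux's theorem, non-squeezing is the only result that the proof quotes, and the earlier proof depends on it too. The intermediate theory is no longer needed: we use no Hofer norm, no displacement energy and neither energy–capacity inequality. We also use none of the lemmas of [Z].

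The complete proof is Sections 2 and 3. Section 4 deduces Zhang's Theorem D and a common generalization of (A) and (B). The appendix treats his Theorems E and F. We do not revisit the applications G–J of [Z].

Several ingredients are familiar. The shears below are the standard suspension maps of a Hamiltonian flow (compare [LM]), and they are also the couplings of the pointer model of measurement discussed in [EPZ]. Linearizing at a point to contradict non-squeezing recalls the capacity proof of the Eliashberg–Gromov theorem [EH]. Following one function along the flow of the other is Buhovsky's idea [B]. The symplectization is used for $C^0$ questions in [MS, S], and the time scale in part (C) is Zhang's.

## 2. The squeezing lemma

On a symplectic manifold $(M,\omega)$ put $\iota_{X_H}\omega=-dH$ and $\{F,G\}=X_FG=-X_GF$. Call $H$ *complete* if its flow $\phi_H^t$ exists for all time. A complete $H$ defines two diffeomorphisms of $M\times\mathbb R^2$:
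$$S_H(z,x,y)=\big(\phi_H^xz,\ x,\ y+H(z)\big),\qquad T_H(z,x,y)=\big(\phi_H^yz,\ x-H(z),\ y\big).$$
Both preserve $\omega+dx\wedge dy$. Indeed, $S_H$ pulls $\omega$ back to $\omega-dx\wedge dH$, and pulls $dx\wedge dy$ back to $dx\wedge dy+dx\wedge dH$. The map $T_H$ is $S_H$ conjugated by a quarter turn of the plane.

The idea is easiest to see when $F_j$ and $G_j$ commute. Then $(x-F_j,\ y+G_j)$ is the planar component of the symplectomorphism $T_{F_j}S_{G_j}$, so it cannot send a symplectic ball into a disc of smaller radius. The limit pair $(x-F,\ y+G)$ has bracket $1-\{F,G\}$, and near a zero of this bracket it does squeeze small balls.

**Lemma 2.** *Let $F,G,F_j,G_j$ be complete functions on $M$, let $U$ be a neighbourhood of a point $z_0$, let $a\ge0$, and let $0<\delta_j\to0$. Suppose that*

(i) *$\sup_U\big(|F_j-F|+|G_j-G|\big)=o(\delta_j)$;*

(ii) *for infinitely many $j$, we have $|F_j(\phi_{G_j}^tw)-F_j(w)|\le a|t|$ whenever $w\in U$ and $|t|\le\delta_j$.*

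*Then $|\{F,G\}(z_0)|\le a$.*

*Proof.* Suppose not, and keep only the indices in (ii). Divide $F$ and all $F_j$ by $\{F,G\}(z_0)$, and subtract a common constant from them. We may then assume that
$$F(z_0)=0,\qquad \{F,G\}(z_0)=1,\qquad a=b^2\ \text{ with }0<b<1 .$$
Choose Darboux coordinates centred at $z_0$ in which the Euclidean norm $\eta=|dF(z_0)|$ is so small that $b+\eta/b<1$. This is possible because the linear symplectic group acts transitively on nonzero covectors. For large $j$ these coordinates define a standard ball
$$B_j=\{|z|^2+x^2+y^2\le\delta_j^2\}\subset M\times\mathbb R^2 .$$

Apply the symplectomorphism $T_{F_j}S_{G_j}S_G^{-1}$ to a point $(z,x,y)\in B_j$. With $w=\phi_G^{-x}z$, the planar coordinates of the image are
$$u=x-F_j(\phi_{G_j}^xw),\qquad v=y+G_j(w)-G(w).$$
For large $j$ we have $w\in U$. Taylor's formula for the fixed function $(z,x)\mapsto F(\phi_G^{-x}z)$ gives
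$$F(w)=x+dF(z_0)z+O(\delta_j^2).$$
Write
$$u=[x-F(w)]+[F(w)-F_j(w)]+[F_j(w)-F_j(\phi^x_{G_j}w)].$$
By (i) and (ii), uniformly on $B_j$,
$$|u|\le b^2|x|+\eta\delta_j+o(\delta_j),\qquad |v|\le|y|+o(\delta_j).$$

Finally apply the area-preserving map $(u,v)\mapsto(u/b,\,bv)$. The triangle inequality in the plane gives
$$|(u/b,\,bv)|\le b\,|(x,y)|+\frac{\eta}{b}\delta_j+o(\delta_j)\le\Big(b+\frac\eta b+o(1)\Big)\delta_j .$$
For large $j$ we have embedded $B_j$ symplectically in the product of $M$ with a disc of radius less than $\delta_j$. This contradicts non-squeezing. ∎

## 3. Proof of Theorem 1

Let $M=(0,\infty)\times Y$ with $\omega=d(r\alpha)$. For a function $h$ on $Y$, the corresponding capital letter denotes $H=rh$. Contracting with $\omega=dr\wedge\alpha+r\,d\alpha$ shows that
$$X_H=X_h-r(Rh)\,\partial_r .$$
Hence $\{F,G\}=r\{f,g\}_\alpha$. Every such $H$ is complete, because $Y$ is closed and $\log r$ changes at rate at most $\|Rh\|$. Put
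$$A_j=\|\{f_j,g_j\}_\alpha\|,\qquad q_j=\|Rg_j\|,\qquad \varepsilon_j=\max\{\|f_j-f\|,\|g_j-g\|\}+\frac1{j(1+q_j)} .$$
The last summand only ensures that $\varepsilon_j>0$. Along any orbit of $G_j$,
$$\Big|\frac{d}{dt}F_j\Big|\le A_j\,r,\qquad \frac d{dt}G_j=0,\qquad\Big|\frac d{dt}\log r\Big|\le q_j. \tag{1}$$

Fix $p\in Y$ and $\sigma>1$. We apply Lemma 2 with $z_0=(1,p)$ and $U=\{r<\sigma\}$. Condition (i) holds whenever $\varepsilon_j=o(\delta_j)$, and the conclusion reads $|\{f,g\}_\alpha(p)|\le a$.

**(A)** Take $\delta_j=\sqrt{\varepsilon_j}$. Since $A_j=0$, condition (ii) holds with $a=0$.

**(B)** Take $\delta_j=\sqrt{\varepsilon_j}$. There are constants $\nu,C>0$ such that, for large $j$, the function $|F_j|+|G_j|$ is at least $\nu r$ on $M$ and at most $C$ on $U$. For $w\in U$ put $m=\max_{|t|\le1}r(\phi_{G_j}^tw)$. By (1), $\nu m\le C+A_jm$. Thus $m\le 2C/\nu$ once $A_j\le\nu/2$. Since $A_j\to0$, (1) gives (ii) for every $a>0$.

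**(C)** Take $\delta_j=\sqrt{\varepsilon_j/(1+q_j)}$. Both $\varepsilon_j/\delta_j$ and $q_j\delta_j$ are at most $\sqrt{\varepsilon_j(1+q_j)}$, which tends to $0$ by hypothesis. By (1), orbits starting in $U$ satisfy $r\le\sigma e^{q_j\delta_j}$ for $|t|\le\delta_j$. So (ii) holds for every $a>\sigma\liminf A_j$. Let $\sigma\to1$. ∎

## 4. Consequences

On a closed symplectic manifold, Lemma 2 with $U=M$ immediately gives the symplectic inequality $\|\{F,G\}\|\le\liminf\|\{F_j,G_j\}\|$ of [EP].

The lemma also gives the following statement, which allows common zeros. It contains (A) by taking $\lambda=0$, and (B) by letting $\lambda\to0$.

**Proposition 3.** *For each $\lambda\ge0$, the set of pairs satisfying $|\{f,g\}_\alpha|\le\lambda\sqrt{f^2+g^2}$ everywhere on $Y$ is closed in $C^\infty(Y)^2$ under uniform convergence.*

*Proof.* Let $(f_j,g_j)$ be such pairs converging to $(f,g)$. Use the notation of Section 3, with $\delta_j=\sqrt{\varepsilon_j}$ and $\rho_j=|(F_j,G_j)|$. Given $s>|(f(p),g(p))|$, shrink $U$ so that $\rho_j\le s$ on $U$ for large $j$.

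For $w\in U$ put $m=\max_{|t|\le\delta_j}\rho_j(\phi^t_{G_j}w)$. On this orbit segment $G_j$ is constant and $|\frac d{dt}F_j|\le\lambda m$. Hence $m\le s+\lambda\delta_jm$, so (ii) holds for every $a>\lambda s$. Lemma 2 finishes the proof. ∎

For a partition of unity $\vec f=(f_1,\dots,f_N)$ on $Y$, put
$$P_\alpha(\vec f)=\max_{\mathbf a,\mathbf b\in[-1,1]^N}\big\|\{\mathbf a\cdot\vec f,\ \mathbf b\cdot\vec f\}_\alpha\big\| .$$
Since $\sum f_i=1$ and $\{1,h\}_\alpha=Rh$, we have $\|R(\mathbf b\cdot\vec f)\|\le P_\alpha(\vec f)$ for all $\mathbf b\in[-1,1]^N$.

**Corollary 4** ([Z, Theorem D]). *If partitions of unity $\vec f_j$ converge uniformly to $\vec f$, then $P_\alpha(\vec f)\le\liminf P_\alpha(\vec f_j)$.*

*Proof* (as in [Z]). We may assume that $P_\alpha(\vec f_j)$ converges to a finite limit. Then $\|R(\mathbf b\cdot\vec f_j)\|$ is bounded, so (C) applies to each pair $(\mathbf a\cdot\vec f_j,\mathbf b\cdot\vec f_j)$. Maximize over $\mathbf a$ and $\mathbf b$. ∎

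## Appendix. The bounds for open covers

This appendix is not used above. Let $\mathcal G$ be the universal cover of $\mathrm{Cont}_0(Y)$. Write $\varphi_h^t$ for the contact flow of $h$ and $R^t$ for the Reeb flow, and use the same symbols for their classes in $\mathcal G$. An isotopy generated by $h_t$ has *length* $\int\|h_t\|\,dt$. Let $e(V)$ be the infimum of the lengths of isotopies displacing $V$.

Write $\psi\preceq\psi'$ if $\psi^{-1}\psi'$ is generated by a nonnegative Hamiltonian. This relation is bi-invariant. If $\psi$ is generated by $h_t\ge k(t)$, with $k$ a smooth function of time alone, then $\psi\succeq R^{\int k}$. The analogous statement holds for upper bounds.

**Theorem 5.** *Let $\vec f$ be a partition of unity subordinate to a cover of $Y$ by displaceable open sets $U_1,\dots,U_N$, and let $\beta=2\ln2-1$.*

**(E)** *Let $\mu$ be a monotone homogeneous quasi-morphism on $\mathcal G$ with defect at most $D$ and $\mu(R^1)=1$. Suppose that $\mu$ vanishes on isotopies generated by Hamiltonians supported in a displaceable open set. Then*
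$$P_\alpha(\vec f)\ge\frac{\beta}{(N-1)^2D}.$$

**(F)** *Let $c:\mathcal G\to\mathbb R$ be monotone and subadditive, with $c(R^s)=s$ for all $s$ and*
$$c(\psi)\in\operatorname{Spec}\psi:=\{s:\ \psi(x)=R^sx\text{ and }(\psi^*\alpha)_x=\alpha_x\text{ for some }x\}.$$
*Then*
$$P_\alpha(\vec f)\ge\frac{\beta}{4(N-1)\sum_ie(U_i)}.$$

Under the filling hypothesis of [Z, Theorem F], such a function $c$ exists by [CKZ, Theorem 1.10 and §1.1]. Theorems E and F of [Z] have the constant $1/16$ in place of $\beta>0.38$ and $\beta/4>0.096$, respectively.

*Proof.* Necessarily $N\ge2$. Fix any $P>P_\alpha(\vec f)$, and put $Q=(N-1)P$ and $\tau=(\ln2)/Q$. Both parts follow from the inequality
$$\varphi_{f_1}^\tau\cdots\varphi_{f_N}^\tau\succeq R^{\beta/Q}. \tag{2}$$

To prove (2), work in the symplectization. Let $K_k=F_{k+1}+\dots+F_N$, so that $K_0=r$ and $K_N=0$. Let $z_0=(1,p)$ and $z_k=\phi_{F_k}^{-t}z_{k-1}$. The path $\varphi_{f_1}^t\cdots\varphi_{f_N}^t$ has contact Hamiltonian
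$$h_t(p)=\sum_{k=1}^NF_k(z_{k-1})=1+\sum_{k=1}^{N-1}\big(K_k(z_k)-K_k(z_{k-1})\big).$$
Follow the broken orbit from $z_0$ to $z_{N-1}$. After time $s$ we have $r\le e^{Ps}$, since $\|Rf_k\|\le P$. On the $k$-th leg, $K_k$ changes at rate at most $Pr$. Hence
$$h_t\ge1-\int_0^{(N-1)t}Pe^{Ps}\,ds=2-e^{Qt}.$$
Integrating over $[0,\tau]$ gives (2).

**(E)** Homogeneity and monotonicity give $\mu(R^s)=s$. Each factor in (2) has $\mu=0$, so $\beta/Q\le(N-1)D$. Let $P\to P_\alpha(\vec f)$.

**(F)** By (2) and subadditivity, it suffices to prove $c(\varphi_{f_i}^\tau)\le4e(U_i)$. We use Zhang's cut-off idea and two standard observations.

First, if $\psi$ is represented by a path of length $\ell$, then $c(\psi^{\pm1})\le\ell$. Indeed, $R^{-\ell'}\preceq\psi\preceq R^{\ell'}$ for all $\ell'>\ell$. By subadditivity, $t\mapsto c(\psi\varphi_g^t)$ is therefore continuous for every $g$.

Second, $\operatorname{Spec}\psi$ has measure zero. Let $(x_0,s_0)$ solve its defining equations. Take coordinates near $x_0$ with $\alpha=d\theta-p\cdot dq$, and write $R^{-s_0}\psi=(q',p',\theta')$. For every nearby solution $(x,s)$, the function $\theta'-\theta-p\cdot(q'-q)$ has a critical point at $x$ with value $s-s_0$. Countably many such neighbourhoods cover all solutions, so Sard's theorem applies.

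Now write $f=f_i$ and $V=U_i$. Choose $L>e(V)$, arbitrarily close to $e(V)$, and an isotopy $\psi$ of length less than $L$ that displaces $V$, with $L\notin\operatorname{Spec}\psi$. Cut off the small values of $f$ to obtain $g$ with
$$\operatorname{supp}g\subset\{f>LP\},\qquad\|f-g\|\le2LP.$$
If $x\in\operatorname{supp}g$, then $f(R^Lx)>0$ because $\|Rf\|\le P$. Thus $R^Lx\in V$, whereas $\psi\varphi_g^t(x)\notin V$. Near any other point, $\psi\varphi_g^t=\psi$. Hence $L\notin\operatorname{Spec}(\psi\varphi_g^t)$ for all $t$.

Since $c(\psi)<L$, continuity gives $c(\psi\varphi_g^\tau)<L$, and so $c(\varphi_g^\tau)<2L$. The path $\varphi_f^{-t}\varphi_g^t$, $0\le t\le\tau$, lifts to the flow of $(G-F)\circ\phi_F^t$. Its length is therefore at most $\int_0^\tau2LPe^{Pt}dt\le2L$. Consequently
$$c(\varphi_f^\tau)\le c(\varphi_g^\tau)+c\big((\varphi_f^{-\tau}\varphi_g^\tau)^{-1}\big)\le4L.$$
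Let $L\to e(V)$. ∎
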